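\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\begin{center}
{\large \bf The Semi-regular Frame Problem for Herglotz Windows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm} \noindent{\bf Abstract.} We determine all sets
$\Lambda$ for which the Gabor system over $\Lambda\times\beta\Z$ is
a frame, when the window is a bounded, integrable, completely
monotone function on a half-line. Up to a Fourier transform, these
windows include the rational Herglotz functions of every degree.
For separated sets the answer is a pair of explicit inequalities,
valid also at the critical density. In particular, lower density
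greater than $\beta$ suffices precisely when the window is not a
finite sum of exponentials. We also describe the Riesz sequences
and the Riesz bases. The proof rests on the sign rule of Chen and
Yang for restricted Cauchy matrices, which we use to show that
certain Schur complements never exceed the original entries.

\section{Introduction}

Given a window $g\in L^2(\R)$, a set $\Lambda\subset\R$ and a number
$\beta>0$, the semi-regular Gabor system is
$$
\G(g,\Lambda,\beta)=\{e^{2\pi i\beta mt}g(t-\lambda):
\lambda\in\Lambda,\ m\in\Z\}.
$$
The semi-regular frame problem asks for which $\Lambda$ this system
is a frame of $L^2(\R)$. For the Gaussian, the answer follows from
the work of Lyubarskii \cite{L} and of Seip and Wallst\'en
\cite{SW}. Gr\"ochenig, Romero and St\"ockler \cite{GRS} solved it
for totally positive functions of Gaussian type. In these cases a
separated set gives a frame exactly when its lower Beurling density
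exceeds $\beta$. For lattices $\Lambda=\alpha\Z$, totally positive
windows have recently been treated in full by de Dios Pont,
Gr\"ochenig, Liehr, Shafkulovska and Taylor \cite{DGLST}.

Belov, Kulikov and Lyubarskii \cite{BKL2} found another family for
which the lattice problem can be solved, namely the Herglotz
functions $\sum_{k=1}^N\alpha_k/(\xi-iw_k)$ with $\alpha_k,w_k>0$.
These are, up to a constant, the Fourier transforms of positive sums
of $N$ one-sided exponentials, and they give frames on all
rectangular lattices of density at least one. The case $N=1$ is due
to Janssen \cite{J}, and Belov and Kulikov \cite{BK} extended the
lattice theorem to a large class of decreasing windows on a
half-line. Irregular frames have been described for $N=1$ in
\cite{BKL1}, and for the Poisson kernel by Belov and Semenov
\cite{BS}; the latter is not a Herglotz function of the above form.
To our knowledge, the semi-regular problem has remained open for
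every Herglotz function of degree $N\geq2$. The corresponding
windows have a jump and are not totally positive.

We solve the problem for all degrees, and for all bounded integrable
completely monotone windows, where $N=\infty$ is allowed. If
$\Lambda=\{\lambda_j\}$ is increasing and separated, then
$\G(g,\Lambda,\beta)$ is a frame if and only if
$$
\beta(\lambda_{j+m}-\lambda_j)\leq m+N-1\quad\mbox{for all $m\geq1$}
$$
holds for every $j$, and the stronger inequality with $m$ on the
right holds for all $m\geq 1$ on a relatively dense set of indices
$j$. Thus the window enters only through its degree.

The main idea comes from the solution of Stanley's zrank problem by
Chen and Yang \cite{CY}. They showed, by comparing four corner
minors, that the determinant of a Cauchy matrix with a staircase of
entries replaced by zeros has a sign prescribed by the number of
zeros. The matrices of our Gabor systems have the same staircase
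form. Their sign rule will take the place that the
Schoenberg--Whitney conditions have in the work of Gr\"ochenig and
St\"ockler \cite{GS}. It also controls the size of the inverse
matrices, and this one estimate gives both the sufficiency and the
necessity of our conditions.

The same argument describes the Riesz sequences and the Riesz bases,
and it extends to sets that are not separated. The modulations form
a lattice throughout; we do not treat the case in which they are
irregular as well.

\section{The restricted Laplace matrices}

Fix a nonzero positive measure $\sigma$ on $(0,\infty)$ with
$\int(1+s^{-1})\,d\sigma(s)<\infty$, and put
\begin{equation}\label{window}
\phi(t)=\int e^{-st}\,d\sigma(s)\quad(t\geq0),\qquad
g(t)=\left\{
\begin{array}{ll}
\phi(t), & \mbox{ if $t>0$},\\[4pt]
0, & \mbox{ if $t\leq0$}.
\end{array}
\right.
\end{equation}
By Bernstein's theorem, this gives all nonzero bounded integrable
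completely monotone functions on $(0,\infty)$. The \emph{degree}
$N\leq\infty$ of $g$ is the number of points in the support of
$\sigma$. For instance, $(1+t)^{-2}$ and $e^{-\sqrt t}$ have infinite
degree.

Let $a_1>\cdots>a_n$ and $b_1<\cdots<b_n$ be real numbers, called
$a$-letters and $b$-letters. A \emph{word} $W$ of order $n$ is a list
of these $2n$ letters in weakly increasing order. If $a_i=b_j$,
either of the two may come first. The \emph{restricted Laplace
matrix} $\mathbf{L}(W)=(l_{ij})_{i,j=1}^n$ is given by
$$
l_{ij}=\left\{
\begin{array}{ll}
\phi(a_i-b_j), & \mbox{ if $b_j$ precedes $a_i$ in $W$},\\[4pt]
0, & \mbox{ otherwise}.
\end{array}
\right.
$$
The restricted Cauchy matrices of \cite{CY} are obtained by taking
$1/t$ in place of $\phi(t)$.

The \emph{height} of an initial segment of $W$ is its number of
$b$-letters minus its number of $a$-letters. We call $W$
\emph{admissible} if all heights lie between $0$ and $N$. As in
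\cite{CY}, the number of zero entries of a matrix $M$ is written
$\omega(M)$. The empty matrix has determinant $1$.

\begin{theo}\label{sign}
Let $M=\mathbf{L}(W)$. If $W$ is admissible, then
$(-1)^{\omega(M)}\det(M)>0$. Otherwise $\det(M)=0$.
\end{theo}

Chepuri and Sherman-Bennett \cite{CS} proved the analogous sign rule
for staircase restrictions of $k$-positive matrices, when the
staircase contains no square of side greater than $k$. For
$N=\infty$, Theorem \ref{sign} is essentially their result. For
finite $N$ we need the exact threshold given by the heights, and we
begin with a lemma.

\begin{lemm}\label{delete}
An admissible word remains admissible when its first $b$-letter and
first $a$-letter are deleted, and also when its last $b$-letter and
last $a$-letter are deleted.
\end{lemm}

\proof The word starts with $k$ $b$-letters followed by an
$a$-letter, where $1\leq k\leq N$. The first deletion replaces the
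heights $0,1,\ldots,k,k-1$ by $0,1,\ldots,k-1$ and changes no later
height. For the second deletion, read the word from the right. \qed

We use two classical formulas. Write $M_{ij}$ for $M$ without row $i$
and column $j$, and $M^\circ$ for $M$ without its first and last rows
and columns. The Desnanot--Jacobi identity is
\begin{equation}\label{dj}
\det(M)\det(M^\circ)=\det(M_{11})\det(M_{nn})-\det(M_{1n})\det(M_{n1}).
\end{equation}
If $b_n\leq t\leq a_n$, the basic composition formula \cite{Karlin}
gives
\begin{equation}\label{comp}
\det\big(\phi(a_i-b_j)\big)=\int_{s_1<\cdots<s_n}
\det\big(e^{s_k(t-a_i)}\big)\det\big(e^{s_k(b_j-t)}\big)
\prod_{k}d\sigma(s_k).
\end{equation}
Both determinants under the integral are positive, because
$\det(e^{x_iy_j})>0$ for strictly increasing sequences $(x_i)$ and
$(y_j)$. So \eqref{comp} is positive for $n\leq N$.

\noindent\textit{Proof of Theorem \ref{sign}.} Consider an initial
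segment with $p$ $b$-letters and $r$ $a$-letters. The corresponding
$r$ rows vanish outside the corresponding $p$ columns, so they are
dependent if $r>p$. On the other $n-r$ rows, these $p$ columns have
entries $\int e^{-sa_i}e^{sb_j}d\sigma(s)$, and so have rank at most
$N$. Hence the $p$ columns are dependent if $p>r+N$. This proves the
second assertion.

We prove the first by induction on $n$. If $\omega(M)=0$, all
$b$-letters precede all $a$-letters. Then $n\leq N$, and \eqref{comp}
applies. This covers the case $n=1$.

Suppose that $\omega=\omega(M)>0$. An admissible word starts with
$b_1$ and ends with $a_1$, so the first row and the first column
contain no zero. The zeros form a staircase that includes the entry
$(n,n)$. Let $u$ and $v$ be the numbers of zeros in the last row and
in the last column. Then
$$
\omega(M_{11})=\omega,\qquad
\omega(M_{nn})=\omega(M^\circ)=\omega-u-v+1,
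$$
$$
\omega(M_{1n})=\omega-v,\qquad \omega(M_{n1})=\omega-u.
$$
All five matrices come from subwords of $W$. By Lemma \ref{delete},
the words of $M_{1n}$, $M_{n1}$ and $M^\circ$ are admissible. The
induction hypothesis and the second assertion give
$$
(-1)^{u+v-1}\det(M_{11})\det(M_{nn})\geq0,\qquad
(-1)^{u+v}\det(M_{1n})\det(M_{n1})>0.
$$
By \eqref{dj}, we get $(-1)^{u+v-1}\det(M)\det(M^\circ)>0$. Since
$\det(M^\circ)$ has sign $(-1)^{\omega-u-v+1}$, the sign of $\det(M)$
is $(-1)^\omega$. \qed

Now let $W$ be an admissible word whose letters are distinct numbers,
and let $b<a$ be two further numbers. Define the Schur complement
$$
S_W(a,b)=g(a-b)-\sum_{i,j}g(a-b_j)\,
\big(\mathbf{L}(W)^{-1}\big)_{ji}\,g(a_i-b).
$$
The following estimate is the basis of the rest of the paper. For
equally spaced alternating letters, its lower bound is a case of
Kaluza's theorem \cite{Kaluza} on reciprocals of power series.

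\begin{theo}\label{dominate}
If all letters of $W$ lie between $b$ and $a$, then
$$0\leq S_W(a,b)\leq g(a-b).$$
\end{theo}

\proof First let $b<a$ be in any position, and let $\nu_W(b,a)$ be
the number of letters of $W$ between them. Append the row of $a$ and
the column of $b$ to $\mathbf{L}(W)$. The new determinant is
$\det(\mathbf{L}(W))S_W(a,b)$. To obtain the matrix of the enlarged
word, we move the new row past the rows with $a_i<a$, and the new
column past the columns with $b_j>b$. The new zeros correspond to the
letters $a_i<b$ and $b_j>a$. The sum of these four counts is
congruent to $\nu_W(b,a)$ modulo $2$. Thus Theorem \ref{sign} gives
\begin{equation}\label{schursign}
(-1)^{\nu_W(b,a)}S_W(a,b)\geq0.
\end{equation}
If all letters lie between $b$ and $a$, then $\nu_W(b,a)=2n$, and the
lower bound follows.

For the upper bound we use induction on $n$, with equality for the
empty word. Let $b'$ and $a'$ be the first $b$-letter and the first
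$a$-letter, and let $V$ be the admissible word left after deleting
them. Performing the elimination in two steps, we find
$$
S_W(a,b)=S_V(a,b)-\frac{S_V(a,b')\,S_V(a',b)}{S_V(a',b')}.
$$
The denominator is $\pm\det(\mathbf{L}(W))/\det(\mathbf{L}(V))\neq0$.
No letter of $V$ precedes $b'$, so
$\nu_V(b,a')=\nu_V(b',a')$ and $\nu_V(b',a)=2n-2$. By
\eqref{schursign} the fraction is nonnegative. Therefore
$S_W(a,b)\leq S_V(a,b)\leq g(a-b)$. \qed

\section{The infinite Laplace matrices}

A subset of $\R$ is \emph{$\delta$-separated} if its points are at
mutual distance at least $\delta$, and \emph{separated} if this holds
for some $\delta>0$. Let $A$ and $B$ be disjoint subsets of $\R$. We
call the pair $(A,B)$ \emph{$\delta$-spaced} if $B$ is
$\delta$-separated and there is a point of $B$ between any two points
of $A$ at distance less than $\delta$. A half-open interval of length
$\delta$ then contains at most one point of $B$ and at most two
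points of $A$. Hence the row sums and the column sums of
$$
\mathbf{L}(A,B)=\big(g(a-b)\big)_{a\in A,\ b\in B}
$$
are at most $\Gamma=2\sum_{k\geq0}\phi(k\delta)<\infty$. By the Schur
test, this matrix maps $\ell^2(B)$ to $\ell^2(A)$ with norm at most
$\Gamma$. All norms below are $\ell^2$ norms or the induced operator
norms.

The \emph{height function} of the pair is
$$
q(t)=\sup_{t'\leq t}\big(|B\cap(t',t]|-|A\cap(t',t]|\big).
$$
It rises by one at each point of $B$, and it falls by one at each
point of $A$ unless it is already zero. We call $(A,B)$
\emph{$R$-balanced} if $q\leq N$ everywhere and $q$ has a zero in
every open interval of length $R$.

\begin{theo}\label{stable}
Let $(A,B)$ be $\delta$-spaced, and put $L=\mathbf{L}(A,B)$.

(i) If $(A,B)$ is $R$-balanced, then $\|Lc\|\geq\gamma\|c\|$ for all
$c\in\ell^2(B)$, where $\gamma>0$ depends only on $g$, $\delta$ and
$R$.

(ii) If $\|Lc\|\geq\gamma\|c\|$ for all $c\in\ell^2(B)$ and some
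$\gamma>0$, then $(A,B)$ is $R$-balanced, where $R$ depends only on
$g$, $\delta$ and $\gamma$.
\end{theo}

We first bound the inverses of the finite blocks.

\begin{lemm}\label{compact}
Let $W$ be an admissible word whose letters are distinct, lie in an
interval of length $R$, and form a $\delta$-spaced pair. Then
$\|\mathbf{L}(W)^{-1}\|\leq C$, where $C$ depends only on $g$,
$\delta$ and $R$.
\end{lemm}

\proof The order of $W$ is at most $R/\delta+1$, so there are
finitely many patterns of $a$'s and $b$'s. Fix one. Consider all
weakly increasing assignments of values in $[0,R]$ to its letters
such that any two $b$-letters, and any two adjacent $a$-letters, are
at least $\delta$ apart. They form a compact set, which contains a
translate of each word in question with this pattern. The entries of
the matrix are continuous on this set. It therefore suffices to show
that the determinant does not vanish there.

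If the $a$-letters have distinct values, this is Theorem \ref{sign}.
Otherwise, two equal $a$-letters occur in three consecutive letters
$a,b,a'$ of the same value. The row of $a'$ minus the row of $a$ has
the single nonzero entry $\phi(0)$, in the column of $b$. So the
determinant is $\pm\phi(0)$ times the determinant obtained by
deleting $b$ and $a'$. This deletion keeps all heights between $0$
and $N$. Repeating it removes every coincidence of $a$-letters, and
Theorem \ref{sign} applies. \qed

\noindent\textit{Proof of Theorem \ref{stable}.} (i) Each maximal
interval on which $q>0$ has the form $[b,a)$ with $b\in B$, $a\in A$
and $a-b\leq R$. The points of $A\cup B$ in $[b,a]$ form an
admissible word, whose heights are the values of $q$. Every point of
$B$ lies in exactly one such word.

We may assume that $c$ has finite support. Choose consecutive words
$W_1,\ldots,W_m$ of this kind that cover the support, and let $T$ be
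the square submatrix of $L$ indexed by their letters. It is block
lower triangular. Its block diagonal part $D$ has blocks
$D_k=\mathbf{L}(W_k)$, and $\|D^{-1}\|\leq C$ by Lemma \ref{compact}.

For $j<k$, the $(k,j)$-block of $T^{-1}$ depends only on the words
$W_j,\ldots,W_k$. The concatenation $V=W_{j+1}\cdots W_{k-1}$ is
admissible. Inverting the triangular matrix with the three diagonal
blocks $D_j$, $\mathbf{L}(V)$, $D_k$, we see that this block equals
$-D_k^{-1}S_{kj}D_j^{-1}$, where $S_{kj}$ has entries $S_V(a,b)$ with
$a$ in $W_k$ and $b$ in $W_j$. Put $S_{kj}=0$ for $j\geq k$ and
$S=(S_{kj})$. Then
$$
T^{-1}=D^{-1}-D^{-1}SD^{-1}.
$$
By Theorem \ref{dominate}, each entry of $S$ lies between $0$ and the
corresponding entry of $L$. Hence $\|S\|\leq\Gamma$ and
$\|T^{-1}\|\leq C+C^2\Gamma$. Since $\|Lc\|\geq\|Tc\|$, we can take
$\gamma=(C+C^2\Gamma)^{-1}$.

(ii) Suppose that $q(t)>N$ for some $t$. Then $N$ is finite, and some
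interval $I=(t',t]$ satisfies $|B\cap I|>|A\cap I|+N$. There is a
nonzero vector $c$ supported on $B\cap I$ such that $Lc$ vanishes on
$A\cap I$ and $\sum_bc_be^{sb}=0$ at the $N$ support points $s$ of
$\sigma$. The last equations make $Lc$ vanish to the right of $I$,
and it clearly vanishes to the left of $I$. This contradicts the
lower bound, so $q\leq N$.

Next suppose that $q>0$ on an interval $I=(t_0,t_0+R)$. Let $h$ be a
right-continuous integer-valued step function with jumps $+1$ on $B$
and $-1$ on $A$. Then $q(t)=h(t)-\inf_{t'\leq t}h(t')$. Let $\mu$ be
the minimum of $h$ on $I$. Since $q$ is positive where this minimum
is attained, $h$ takes a value below $\mu$ earlier. Put
$$
b=\sup\{t<t_0+R:\ h(t)<\mu\}.
$$
Then $b\in B$, $b\leq t_0$, $h(b)=\mu$, and $h\geq\mu$ on $(b,b+R)$.

Let $n=|A\cap(b,b+R)|$. Form a word $W$ from these $n$ points of $A$
and the first $n$ points of $B$ after $b$. As $h\geq\mu$, all its
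letters lie in $(b,b+R)$. Its height at $t\in(b,b+R)$ is
$$
\min\big(n,|B\cap(b,t]|\big)-|A\cap(b,t]|,
$$
which lies between $0$ and $h(t)-\mu\leq q(t)\leq N$. So $W$ is
admissible.

By Theorem \ref{sign}, there is a vector $c$, supported on $b$ and
the $b$-letters of $W$, such that $c_b=1$ and $Lc$ vanishes on the
$a$-letters of $W$. Thus $(Lc)_a=0$ for $a<b+R$, while
$(Lc)_a=S_W(a,b)$ for $a\geq b+R$. Theorem \ref{dominate} now gives
$$
\gamma\leq\|Lc\|\leq\sum_{a\in A,\ a\geq b+R}g(a-b)
\leq2\sum_{k\geq0}\phi(R+k\delta).
$$
The right side tends to zero as $R\to\infty$. Choosing $R$ so that it
is less than $\gamma$ finishes the proof. \qed

\noindent\textbf{Remark.} For $B=\Z$, Theorem \ref{stable} describes
the separated sets $A\subset\R\setminus\Z$ on which the functions
$\sum_kc_kg(t-k)$ can be stably sampled.

\section{The frame problem}

Recall that a family $(e_\iota)$ in $L^2(\R)$ is a \emph{frame} if
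$\sum|\langle f,e_\iota\rangle|^2$ is bounded above and below by
positive multiples of $\|f\|^2$. It is a \emph{Riesz sequence} if
$\|\sum c_\iota e_\iota\|^2$ is bounded above and below by positive
multiples of $\sum|c_\iota|^2$. It is a \emph{Riesz basis} if it is
both. A set of integers is \emph{relatively dense} if, for some $R$,
it meets every block of $R$ consecutive integers.

Let $\Lambda=\{\lambda_j\}_{j\in\Z}$ be increasing and separated, and
set
$$
\varepsilon_j=\beta\lambda_j-j.
$$
We call $j$ a \emph{right record} if $\varepsilon_i\leq\varepsilon_j$
for all $i>j$, and a \emph{left record} if
$\varepsilon_i\leq\varepsilon_j$ for all $i<j$. Our main result is
the following.

\begin{theo}\label{main}
Let $g$ be a window of the form \eqref{window} of degree
$N\leq\infty$.

(i) $\G(g,\Lambda,\beta)$ is a frame if and only if the right records
are relatively dense and $\varepsilon_i-\varepsilon_j\leq N-1$
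whenever $i>j$.

(ii) $\G(g,\Lambda,\beta)$ is a Riesz sequence if and only if the
left records are relatively dense and
$\varepsilon_i-\varepsilon_j\leq N-1$ whenever $i<j$.
\end{theo}

A dilation replaces $(g,\Lambda,\beta)$ by
$(g(\cdot/\beta),\beta\Lambda,1)$ and preserves the degree, so we
take $\beta=1$ in the proofs. A set is \emph{relatively separated} if
the number of its points in a unit interval is bounded. For $x\in\R$,
put $Y_x=x+\Z$ and
$$
P_x=\big(g(y-\lambda)\big)_{\lambda\in\Lambda,\ y\in Y_x}.
$$
We discard the countably many $x$ for which $Y_x$ meets $\Lambda$.
Then
\begin{equation}\label{fibres}
P_x=\mathbf{L}(-\Lambda,-Y_x),\qquad P_x^{T}=\mathbf{L}(Y_x,\Lambda).
\end{equation}
The next reduction is standard; see \cite{RS,GRS}.

\begin{lemm}\label{fibre}
Let $\Lambda$ be relatively separated. Then $\G(g,\Lambda,1)$ is a
frame if and only if the matrices $P_x$ are bounded below, with one
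positive constant, for almost all $x$. It is a Riesz sequence if and
only if the same holds for the matrices $P_x^T$.
\end{lemm}

\proof The $P_x$ are uniformly bounded by the Schur test. The inner
product of $f$ with $e^{2\pi imt}g(t-\lambda)$ is the $m$-th Fourier
coefficient of the periodic function
$x\mapsto\sum_{y\in Y_x}g(y-\lambda)f(y)$. By Parseval's identity,
the coefficient map of the system is unitarily equivalent to
multiplication by $P_x$ on $L^2((0,1);\ell^2)$. Its adjoint
corresponds to multiplication by $P_x^T$. Such an operator is bounded
below by $\gamma$ exactly when almost all of its matrices are. For
the necessity, test it on the functions $1_E(x)c$, with $E$
measurable and $c$ in a countable dense subset of $\ell^2$. \qed

\noindent\textit{Proof of Theorem \ref{main}.} Let $\Lambda$ be
$\delta$-separated with $\delta\leq1$. Both pairs in \eqref{fibres}
are $\delta$-spaced. By Lemma \ref{fibre} and Theorem \ref{stable},
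the system is a frame (resp. a Riesz sequence) exactly when the first
(resp. the second) pair is $R$-balanced for some $R$ and almost all
$x$. We translate these conditions by means of the integers
$u_j=\lfloor\varepsilon_j-x\rfloor$, which satisfy
\begin{equation}\label{count}
|Y_x\cap(\lambda_j,\lambda_i)|=u_i-u_j+i-j\qquad(i>j).
\end{equation}

(i) Let $q$ be the height function of the first pair, and put
$$
p(t)=q(-t)=\sup_{t'\geq t}
\big(|Y_x\cap[t,t')|-|\Lambda\cap[t,t')|\big).
$$
This function is nonincreasing on each gap
$(\lambda_{j-1},\lambda_j)$. By \eqref{count}, its one-sided limits
at $\lambda_j$ are
$$
p(\lambda_j+)=1+\sup_{i>j}(u_i-u_j),\qquad
p(\lambda_j-)=\sup_{i\geq j}(u_i-u_j).
$$
Hence $p\leq N$ if and only if $u_i-u_j\leq N-1$ for all $i>j$.
Moreover, $p$ has a zero in $(\lambda_{j-1},\lambda_j]$ if and only
if $u_i\leq u_j$ for all $i>j$.

Assume the conditions in (i), and let consecutive right records
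differ by at most $R$. The inequalities for the $\varepsilon_j$ imply
the same inequalities for the $u_j$. So $p\leq N$, and $p$ vanishes
just to the left of $\lambda_j$ for each right record $j$. For
consecutive right records $j<j'$ we have
$\lambda_{j'}-\lambda_j\leq j'-j\leq R$. The pair is therefore
$(R+1)$-balanced for every $x$ under consideration.

Conversely, let the pair be $R$-balanced for almost all $x$. If
$\varepsilon_i-\varepsilon_j>N-1$ for some $i>j$, then $u_j\leq-1$
and $u_i\geq N-1$ for all $x$ in the interval
$(\varepsilon_j,\varepsilon_i-N+1)$. This contradicts $p\leq N$.

Now let $J$ be a block of consecutive integers with
$(|J|-1)\delta>R$, and suppose that it contains no right record.
Choose $k\in J$ with $\varepsilon_k$ maximal. There is an $i>k$ with
$\varepsilon_i>\varepsilon_k$, and $i$ must lie to the right of $J$.
For $x\in(\varepsilon_k,\varepsilon_i)$ we have $u_j<0\leq u_i$ for
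all $j\in J$. Thus $p$ has no zero between $\lambda_{\min J}$ and
$\lambda_{\max J}$, which are more than $R$ apart. This contradiction
proves (i).

(ii) The height function $q$ of the second pair is also nonincreasing
on each gap, and \eqref{count} gives
$$
q(\lambda_j)=1+\sup_{i\leq j}(u_i-u_j),\qquad
q(\lambda_j-)=\sup_{i\leq j}(u_i-u_j).
$$
Hence $q\leq N$ if and only if $u_i-u_j\leq N-1$ for all $i<j$.
Moreover, $q$ has a zero in $(\lambda_{j-1},\lambda_j)$ if and only
if $u_i\leq u_j$ for all $i<j$. The necessity of the conditions
follows as in (i), with the order of the indices reversed.

For the sufficiency, let consecutive left records $j<j'$ differ by at
most $R$. We have $q\leq N$ and $q(\lambda_j-)=q(\lambda_{j'}-)=0$,
and $q$ rises at most $R$ times on $[\lambda_j,\lambda_{j'})$. A
subinterval on which $q>0$ contains at most $R$ points of $Y_x$,
since each of them lowers $q$. Its length is thus at most $R+1$, and
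the pair is $(R+2)$-balanced. \qed

The lower Beurling density of $\Lambda$ is
$$
D^-(\Lambda)=\liminf_{r\to\infty}\,\inf_{t\in\R}
\frac{|\Lambda\cap(t,t+r)|}{r}.
$$

\begin{coro}
If $\G(g,\Lambda,\beta)$ is a frame, then $D^-(\Lambda)\geq\beta$.
If $N=\infty$, every separated set with $D^-(\Lambda)>\beta$ gives a
frame. If $N<\infty$, no lower bound on the density is sufficient.
\end{coro}

\proof For a frame, every index $j$ has a right record $k$ with
$j-R<k\leq j$, where $R$ is fixed. Then
$\beta(\lambda_{j+m}-\lambda_j)\leq\beta(\lambda_{j+m}-\lambda_k)\leq m+R$,
and the first assertion follows.

If $D^-(\Lambda)>\beta$, there is an $m_0$ such that
$\varepsilon_{j+m}\leq\varepsilon_j$ for all $j$ and all $m\geq m_0$.
An index at which $\varepsilon$ is maximal on a block of $m_0$
consecutive integers is then a right record. Finally, if $N<\infty$,
a single gap longer than $N/\beta$ violates Theorem \ref{main}(i),
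and such a gap does not affect the density. \qed

\begin{coro}
$\G(g,\Lambda,\beta)$ is a Riesz basis if and only if the sequence
$(\varepsilon_j)$ attains its supremum on a relatively dense set and
$\sup_j\varepsilon_j-\inf_j\varepsilon_j\leq N-1$.
\end{coro}

\proof An index at which the supremum is attained is both a left and
a right record. Conversely, if a right record $j$ is followed by a
left record $k$, then $\varepsilon_j=\varepsilon_k$, and this value
is at least every $\varepsilon_i$. Now apply both parts of Theorem
\ref{main}. \qed

For example, take $\beta=1$ and $N\geq2$. Moving one point of $\Z$
slightly to the left leaves a Riesz basis, whereas moving it slightly
to the right destroys the frame property. For $N=\infty$, every
periodic set of density one gives a Riesz basis. The set
$\lambda_j=j+\kappa\sin j$ with $0<\kappa<1/2$ has no right record,
so it gives a frame for none of our windows.

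\begin{coro}
Let $H(\xi)=\sum_{k=1}^N\alpha_k/(\xi-iw_k)$, where the $\alpha_k$
are positive and the $w_k$ are positive and distinct. The system
$$
\{e^{-2\pi i\lambda\xi}H(\xi-\beta m):\lambda\in\Lambda,\ m\in\Z\}
$$
is a frame if and only if $\Lambda$ satisfies the conditions of
Theorem \ref{main}(i).
\end{coro}

\proof Let $\sigma$ have mass $\alpha_k$ at $2\pi w_k$. Then
$H(\xi)=2\pi i\int g(t)e^{-2\pi it\xi}dt$. Up to scalars of constant
modulus, the system is the Fourier transform of
$\G(g,\Lambda,\beta)$. \qed

\section{The non-separated sets}

We finally let $\Lambda\subset\R$ be arbitrary, again with $\beta=1$.
A frame requires $\Lambda$ to be relatively separated. Indeed, each
$\lambda\in[t,t+1]$ contributes at least $\phi(2)^2$ to the frame sum
of the indicator function of $(t+1,t+2)$.

For a relatively separated $\Lambda$ and $0<\delta\leq1$, define a
subset $\Lambda_{x,\delta}$ as follows. In each interval $(y,y+1)$
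with $y\in Y_x$, keep the first point of $\Lambda$, and then
repeatedly keep the first point at distance at least $\delta$ from
the last one kept. The pair $(-\Lambda_{x,\delta},-Y_x)$ is
$\delta$-spaced.

\begin{theo}\label{general}
$\G(g,\Lambda,1)$ is a frame if and only if $\Lambda$ is relatively
separated and there are $\delta\in(0,1]$ and $R>0$ such that
$(-\Lambda_{x,\delta},-Y_x)$ is $R$-balanced for almost all $x$.
\end{theo}

\proof The matrix $Q_x=\mathbf{L}(-\Lambda_{x,\delta},-Y_x)$ consists
of some of the rows of $P_x$. So the sufficiency follows from Theorem
\ref{stable}(i) and Lemma \ref{fibre}.

Conversely, suppose that $P_x$ is bounded below by $\gamma$ for
almost all $x$, and that closed unit intervals contain at most $K$
points of $\Lambda$. For each $\lambda\in\Lambda$, choose
$\lambda'\in\Lambda_{x,\delta}$ in the same interval $(y,y+1)$ with
$0\leq\lambda-\lambda'<\delta$. Let $P_x'$ be obtained from $P_x$ by
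replacing each row $\lambda$ with the row $\lambda'$. Every row of
$Q_x$ is used at most $K$ times, so
$\|P_x'c\|\leq\sqrt K\,\|Q_xc\|$.

The entries of $P_x-P_x'$ vanish for $y<\lambda$. For $y>\lambda$ and
$k=\lfloor y-\lambda\rfloor$, the function $\phi$ being decreasing
and convex gives
$$
0\leq g(y-\lambda)-g(y-\lambda')\leq\phi(k)-\phi(k+\delta).
$$
Put $\eta=\sum_{k\geq0}(\phi(k)-\phi(k+\delta))$. The row sums of
$P_x-P_x'$ are at most $\eta$, and the column sums are at most
$K\eta$. Hence $\|P_x-P_x'\|\leq\sqrt K\,\eta$. By dominated
convergence, $\eta\to0$ as $\delta\to0$. For a small $\delta$
independent of $x$, the matrices $Q_x$ are therefore bounded below by
$\gamma/(2\sqrt K)$. Theorem \ref{stable}(ii) supplies $R$. \qed

For $N=1$, the criterion reduces to the gap condition of \cite{BKL1}.

\begin{coro}
Let $\Lambda$ be relatively separated. If every closed interval of
length $1$ meets $\Lambda$, then $\G(g,\Lambda,1)$ is a frame. For
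$N=1$ this condition is also necessary.
\end{coro}

\proof Under the condition, for almost all $x$ every interval
$(y,y+1)$ with $y\in Y_x$ meets $\Lambda_{x,1}$. The height function
is then at most $1$ and has a zero between any two consecutive points
of $-Y_x$. If the condition fails, some interval of length greater
than $1$ avoids $\Lambda$. It contains two points of $Y_x$ for a set
of $x$ of positive measure, and the height then reaches $2$. Both
assertions follow from Theorem \ref{general}. \qed

\end{document}
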